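\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{{\em Proof.}}{\hspace*{\fill}$\Box$\vspace{2mm}}

\begin{document}

\title{Can arbitrary vertex locations be reached\\ just by weighting the faces of a planar graph?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given that every $n$-vertex plane graph has a crossing-free straight-line drawing whose vertices cover any prescribed set of at most $\lceil \sqrt[3]{n} \rceil$ points. The drawing preserves the embedding and is computed in $O(n)$ time. This contains the theorem of Di Giacomo, Liotta, and Mchedlidze on arbitrary sets of $\lceil (\sqrt{\log_2 n}-1)/4 \rceil$ points, and also their theorem on one-sided convex sets. The drawing is an affine image of a single Schnyder drawing, in which at most two faces per point receive an extra weight given by an explicit formula.
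\end{abstract}

\section{Introduction and Overview}\label{se:introduction}

Every planar graph can be drawn with straight edges and no crossings, provided that we are free to place its vertices. The picture changes when the locations are part of the input. An $n$-vertex outerplanar graph can still be drawn on any $n$ points in general position~\cite{GMPP}, but for planar graphs it is NP-complete to decide whether a given point set will do~\cite{Cabello}.

Angelini et al.~\cite{Angelini} proposed to prescribe only a few locations. Given a plane graph $G$ and a small point set $S$, one asks for a planar straight-line drawing of $G$ with a vertex on each point of $S$, called a \emph{geometric point-subset embedding of $G$ on $S$}. Di Giacomo, Liotta, and Mchedlidze~\cite{DLM} showed that such a drawing exists, and can be found in $O(n)$ time, whenever $|S| \le \lceil (\sqrt{\log_2 n}-1)/4 \rceil$. They raised the bound to $\lceil \sqrt[3]{n} \rceil$ for one-sided convex sets. Their proof for arbitrary sets treats nested triangles and $4$-connected pieces separately. It uses Schnyder realizers, rectangular representations, a stabbing theorem, and the theorem of Hong and Nagamochi~\cite{HN} on drawing inside star-shaped polygons.

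Dujmovi\'c~\cite{Dujmovic} later obtained the bound $\sqrt{n/2}$ for arbitrary sets, without stating a running time. Her proof applies one of two drawing lemmas, taken from the work of Goaoc et al.~\cite{Goaoc} and Bose et al.~\cite{Bose}, according to whether a certain partial order has a long chain or a large antichain. The antichain lemma alone takes an inductive construction with star-shaped faces, the Hong--Nagamochi theorem, and a perturbation. Another route, surveyed by Dujmovi\'c and Morin~\cite{DM}, is to pass a suitable closed curve through many vertices. Turning the curve into a drawing takes Tutte's theorem and an edge-straightening step~\cite{DaLozzo}, followed by a continuity argument for a system of linear equations~\cite{DFGMR}.

We show that Schnyder's drawing method, with weights on the faces, suffices by itself.

\begin{theorem}\label{th:main}
Every $n$-vertex plane graph has a geometric point-subset embedding on every set $S$ of at most $\lceil \sqrt[3]{n} \rceil$ points in the plane. The drawing preserves the planar embedding and can be computed in $O(n)$ time.
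\end{theorem}

No general position is assumed. Since $\log_2 n \le 3\sqrt[3]{n}$, we have $(\sqrt{\log_2 n}-1)/4 \le \sqrt[3]{n}$, so Theorem~\ref{th:main} implies both Theorem~1 and Theorem~2 of~\cite{DLM}. For large $n$ the cardinality is smaller than in~\cite{Dujmovic}; the contribution is the proof. It has one construction for all graphs and all point sets, and it never has to extend a partial drawing.

\paragraph{Overview of the proof technique.}
Let $k=|S|$. The drawing is produced as follows.

\begin{description}
\item[Step~1:] The graph is triangulated and given a Schnyder realizer.
\item[Step~2:] A path with $k-1$ edges of color $1$ is found in an acyclic digraph formed by two of the three trees. The tails of these edges and the end of the path will cover $S$.
\item[Step~3:] An affine map turns $S$ into a gently descending sequence of points.
\item[Step~4:] The two faces at each of the $k-1$ edges get extra weight, and the weighted Schnyder drawing is computed.
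\item[Step~5:] The affine map is undone and the added edges are dropped.
\end{description}

The key is Step~4. Extra weight on either face at the $j$-th edge widens the horizontal gap between the $j$-th selected vertex and the next, and changes no other such gap. One of the two faces also lifts the $j$-th vertex, together with its descendants in the tree of color $1$. The weights can therefore be read off from $S$ by taking differences.

Several ingredients are borrowed. The digraph of Step~2 is the \emph{frame} of Bose et al.~\cite{Bose}, and Step~3 is related to their scaling argument. Obtaining a cube root from the three frames of a realizer is an idea of~\cite{DLM}. We need a variant that counts the edges of one color only, and we prove it in full, using labels as in Seidenberg's proof of the Erd\H{o}s--Szekeres theorem~\cite{Seidenberg}. Face weights in Schnyder drawings appear in~\cite{Dhandapani,FZ}, and the problem of recovering weights from a complete drawing is studied in~\cite{FZ,BHL}. To our knowledge, weights have not been used before to put vertices on prescribed points.

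Section~\ref{se:preliminaries} recalls Schnyder realizers, Section~\ref{se:general} proves Theorem~\ref{th:main}, and Section~\ref{se:conclusions} closes with two remarks and a question.

\section{Preliminaries}\label{se:preliminaries}

Graphs are simple. A \emph{plane graph} comes with a planar embedding, including a choice of the external face, and a geometric point-subset embedding must preserve it. An affine map with positive determinant sends a geometric point-subset embedding on $S$ to one on the image of $S$. Arithmetic operations and comparisons have unit cost.

\paragraph{Schnyder realizers.}
Let $G$ be a maximal plane graph with $n\ge 4$ vertices, and let $r_1,r_2,r_3$ be its external vertices in counterclockwise order. Colors are taken modulo $3$. A \emph{Schnyder realizer} gives each internal edge a direction and a color in $\{1,2,3\}$, subject to two rules. At $r_i$, all internal edges are incoming and have color $i$. At an internal vertex there are exactly three outgoing edges, colored $1,2,3$ counterclockwise, and the incoming edges of color $i$ lie in the sector between the outgoing edges of colors $i+1$ and $i-1$. Schnyder~\cite{Schnyder} proved that a realizer exists, can be computed in $O(n)$ time, and has the following properties.

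\begin{description}
\item[(P1)] The edges of color $i$ form a tree $T_i$ on $r_i$ and the internal vertices, directed towards $r_i$. For an internal vertex $v$, let $P_i(v)$ be the path from $v$ to $r_i$ in $T_i$. Any two of the paths $P_1(v),P_2(v),P_3(v)$ meet only at $v$.
\end{description}

\noindent These paths partition the internal faces into three \emph{regions}: $R_i(v)$ is the set of faces inside the cycle formed by $P_{i-1}(v)$, $P_{i+1}(v)$, and the edge $(r_{i-1},r_{i+1})$. A vertex \emph{lies in} $R_i(v)$ if it is inside or on this cycle. The common boundary of $R_{i-1}(v)$ and $R_{i+1}(v)$ is $P_i(v)$.

\begin{description}
\item[(P2)] If $u \ne v$ are internal vertices and $u$ lies in $R_i(v)$, then $R_i(u) \subsetneq R_i(v)$.
\end{description}

\noindent We let $R_i(r_i)$ consist of all internal faces, let the other two regions of $r_i$ be empty, and let $P_i(r_i)$ be the single vertex $r_i$. The two rules then give directly:

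\begin{description}
\item[(P3)] If an edge of color $i$ enters $v$, then both faces at this edge belong to $R_i(v)$.
\end{description}

\paragraph{Frames.}
The \emph{frame} $D_i$ is the digraph obtained from $T_i \cup T_{i-1}$ by reversing the edges of $T_{i-1}$ and deleting $r_{i-1}$. Edges keep their colors. No edge of $D_i$ leaves $r_i$.

\begin{lemma}\label{le:monotone}
Along every edge of $D_i$, the region $R_i$ strictly grows and the region $R_{i-1}$ strictly shrinks. In particular, $D_i$ is acyclic.
\end{lemma}
\begin{proof}
Let the edge go from $u$ to $v$ in $D_i$. The claim is clear if $v=r_i$. Otherwise, by (P2), it suffices to show that $u$ lies in $R_i(v)$ and $v$ lies in $R_{i-1}(u)$. If the edge has color $i$, the first holds by (P3) and the second because $v$ is on $P_i(u)$. If it has color $i-1$, the first holds because $u$ is on $P_{i-1}(v)$ and the second by (P3).
\end{proof}

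\section{General Point Sets}\label{se:general}

We first show that a path in a frame yields one freely placeable vertex for each of its edges of the right color (Section~\ref{ss:drawing}), and then that some path has many such edges (Section~\ref{ss:path}). In both subsections, $G$ is a maximal plane graph with $n \ge 4$ vertices and a fixed realizer.

\subsection{Drawing Tools}\label{ss:drawing}

We use Schnyder's drawing theorem in its weighted form; see~\cite[Section~2]{BHL} for a statement with three barycentric coordinates, of which we keep two.

\begin{theorem}[Schnyder~\cite{Schnyder}, Dhandapani~\cite{Dhandapani}]\label{th:schnyder}
Give each internal face of $G$ a positive weight, and let $w(R)$ denote the total weight of a region $R$. Placing each vertex $v$ at $\big(w(R_1(v)),\,w(R_2(v))\big)$ yields a planar straight-line drawing of $G$.
\end{theorem}

In this drawing $r_1,r_2,r_3$ bound the external face in counterclockwise order. As $G$ is $3$-connected, the embedding is preserved.

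The coordinates take $O(n)$ time for any weights, by the following standard device. Root a spanning tree of the dual graph at the external face. Label each directed edge of $G$ that crosses this tree with the weight of the subtree it cuts off, negated if that subtree is on its right, and label all other edges $0$. The counterclockwise sum of the labels around an internal face is its weight, so the same holds for a region. Prefix sums along $T_1,T_2,T_3$ now give each $w(R_i(v))$ in constant time.

\medskip

For the rest of this subsection, let $\pi$ be a directed path in $D_1$ that ends at $r_1$ and has exactly $k-1 \ge 1$ edges of color $1$. Call these edges $e_1,\dots,e_{k-1}$ in their order along $\pi$. Let $v_j$ be the tail of $e_j$, and let $v_k=r_1$. Since $e_j$ is the first edge of $P_1(v_j)$, it separates a face $f_j \in R_3(v_j)$ from a face $g_j \in R_2(v_j)$.

\begin{lemma}\label{le:faces}
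Let $1 \le j<k$ and $1 \le l \le k$.
\begin{enumerate}
\item[(a)] The region $R_1(v_l)$ contains both $f_j$ and $g_j$ if $j<l$, and neither of them if $j \ge l$.
\item[(b)] The region $R_2(v_l)$ does not contain $f_j$. It contains $g_j$ if and only if $v_j$ is on $P_1(v_l)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose $j<l$, and let $u$ be the head of $e_j$. By (P3) and Lemma~\ref{le:monotone}, both faces belong to $R_1(u) \subseteq R_1(v_l)$, so neither belongs to $R_2(v_l)$. Also, $v_j$ is not on $P_1(v_l)$, because $D_1$ is acyclic.

Suppose $j \ge l$. By Lemma~\ref{le:monotone}, $R_1(v_l) \subseteq R_1(v_j)$, so $R_1(v_l)$ contains neither face. By the same lemma, $f_j \in R_3(v_j) \subseteq R_3(v_l)$. Hence $g_j \in R_2(v_l)$ exactly when the edge $e_j$ between $f_j$ and $g_j$ is on the common boundary $P_1(v_l)$ of $R_3(v_l)$ and $R_2(v_l)$, that is, exactly when $v_j$ is on $P_1(v_l)$.
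\end{proof}

\begin{lemma}\label{le:drawing}
For every set $S$ of $k$ points, $G$ has a geometric point-subset embedding on $S$ in which $v_1,\dots,v_k$ cover $S$. Given $\pi$, it can be computed in $O(k\log k+n)$ time.
\end{lemma}
\begin{proof}
Let $N=2n-5$ be the number of internal faces, and list the points $p_l=(x_l,y_l)$ of $S$ in lexicographic order. We apply three linear maps with positive determinant to $S$, keeping the same names for the images. First, $(x,y)\mapsto(x+\varepsilon y,y)$ with a small $\varepsilon>0$ gives $x_1<\dots<x_k$. Next, $(x,y)\mapsto(x,y-\mu x)$ with a large $\mu$ gives the first inequality below. Finally, $(x,y)\mapsto(\lambda x,y)$ with a large $\lambda$ gives the second:
\[
y_j-y_{j+1} \ge N, \qquad x_{j+1}-x_j \ge N+y_1-y_k \qquad (1 \le j<k).
\]
It suffices to draw $G$ on the transformed set.

Let $q_l$ be the position of $v_l$ in Theorem~\ref{th:schnyder} when all weights are $1$, and put $(X_l,Y_l)=p_l-q_l$. Since $q_l \in [0,N]^2$ and $q_k=(N,0)$, we have
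\begin{equation}\label{eq:gaps}
Y_1 \ge \dots \ge Y_k, \qquad X_{j+1}-X_j \;\ge\; y_1-y_k \;\ge\; Y_1-Y_k \qquad (1 \le j<k).
\end{equation}
For $j<k$, let $v_{s(j)}$ be the first of the vertices $v_1,\dots,v_k$ that follows $v_j$ on $P_1(v_j)$. It exists because $v_k=r_1$, and $s(j)>j$ because $D_1$ is acyclic. Define
\[
b_j=Y_j-Y_{s(j)}, \qquad a_j=X_{j+1}-X_j-b_j .
\]
By~(\ref{eq:gaps}), $0 \le b_j \le Y_1-Y_k$, and therefore $a_j \ge 0$.

Starting from unit weights, add $a_j$ to the weight of $f_j$ and $b_j$ to the weight of $g_j$, for each $j<k$. All weights are positive, so Theorem~\ref{th:schnyder} gives a planar drawing. By Lemma~\ref{le:faces}, it places $v_l$ at
\[
q_l+\Big(\sum_{j<l}(a_j+b_j),\ \sum_{j<k,\ v_j \in P_1(v_l)} b_j\Big)
\;=\; q_l+(X_l-X_1,\;Y_l-Y_k)
\;=\; p_l-(X_1,Y_k).
\]
Here both sums telescope; the second runs over $j=l,\,s(l),\,s(s(l)),\dots$ and stops before $k$. Translating the drawing by $(X_1,Y_k)$ puts every $v_l$ on $p_l$.

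As for the running time, sorting takes $O(k \log k)$. Each of $\varepsilon,\mu,\lambda$ has to satisfy $k-1$ linear inequalities and is found in $O(k)$ time. One traversal of $T_1$ gives all the $s(j)$, and the two Schnyder drawings take $O(n)$ time.
\end{proof}

\subsection{Paths with Many Edges of One Color}\label{ss:path}

\begin{lemma}\label{le:path}
For some color $i$, the frame $D_i$ has a directed path that ends at $r_i$ and has at least $\lceil \sqrt[3]{n} \rceil-1$ edges of color $i$. Such a path can be computed in $O(n)$ time.
\end{lemma}
\begin{proof}
For an internal vertex $v$, let $h_i(v) \ge 1$ be the largest number of edges of color $i$ on a directed path from $v$ to $r_i$ in $D_i$. We show that distinct internal vertices $u$ and $v$ have distinct triples $(h_1,h_2,h_3)$.

We claim that, after possibly exchanging $u$ and $v$, there is a color $i$ such that $P_i(u)$ meets $P_{i-1}(v)$ at a vertex $z \ne u$. If $v$ is on some $P_i(u)$, take $z=v$; the case of $u$ on some $P_i(v)$ is symmetric. Otherwise $u$ is strictly inside some region $R_i(v)$. The path $P_i(u)$ ends at $r_i$, outside this region, so it meets $P_{i-1}(v)$ or $P_{i+1}(v)$ at a vertex $z \notin \{u,v\}$. The first alternative is the claim. The second is the claim with $u$ and $v$ exchanged and with color $i+1$.

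Now follow $P_i(u)$ from $u$ to $z$, and then $P_{i-1}(v)$ backwards from $z$ to $v$. This leads from $u$ to $v$ in the acyclic digraph $D_i$ and uses an edge of color $i$. Hence $h_i(u)>h_i(v)$.

Let $t$ be the largest of all the values $h_i(v)$. The $n-3$ triples are distinct elements of $\{1,\dots,t\}^3$, so $n \le t^3+3 < (t+1)^3$ and $t+1 \ge \lceil \sqrt[3]{n} \rceil$. A path attaining $t$ is a longest path in one of three acyclic digraphs with $O(n)$ edges of length $0$ or $1$, and is found in $O(n)$ time.
\end{proof}

\subsection{Putting the Pieces Together}

\paragraph{Proof of Theorem~\ref{th:main}.}
If $n \le 3$, then $|S| \le \min\{n,2\}$, and any straight-line drawing with the given embedding can be moved onto $S$ by an orientation-preserving similarity. Let $n \ge 4$. Adding points if necessary, assume that $k=|S|$ satisfies $2 \le k \le \lceil \sqrt[3]{n} \rceil$.

In $O(n)$ time, add edges to the graph to make it maximal plane, choose the new external face within the old one, and compute a realizer. Take the path of Lemma~\ref{le:path} and rename the colors cyclically so that $i=1$. A suffix $\pi$ of this path has exactly $k-1$ edges of color $1$. Apply Lemma~\ref{le:drawing} to $\pi$ and $S$, and delete the added edges. The total time is $O(k\log k+n)=O(n)$. \hspace*{\fill}$\Box$

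\section{Conclusions and Open Problems}\label{se:conclusions}

We have seen that $\lceil \sqrt[3]{n} \rceil$ arbitrary vertex locations can be reached by changing face weights in a Schnyder drawing and applying an affine map. Two further properties can be read off from the proof. First, the selected vertices depend only on the graph and on $|S|$, so they form a \emph{free set} in the sense of~\cite{DM}. Second, the numbers stay small. If $S \subseteq \{0,\dots,U\}^2$, the first map in Lemma~\ref{le:drawing} can be replaced by $(x,y)\mapsto((U+1)x+y,\,y)$, and $\mu$ and $\lambda$ can be integers polynomial in $n$ and $U$. All weights are then integers of polynomial size, and the output has rational coordinates with $O(\log(n+U))$ bits.

Our argument does not reach the cardinality $\sqrt{n/2}$ of~\cite{Dujmovic}. We leave open whether a cardinality of order $\sqrt{n}$ can also be obtained from one explicit formula, in linear time and with coordinates of logarithmic length.

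\begin{thebibliography}{99}

\bibitem{Angelini} P.~Angelini, C.~Binucci, W.~Evans, F.~Hurtado, G.~Liotta, T.~Mchedlidze, H.~Meijer, and Y.~Okamoto. Universal point subsets for planar graphs. In \emph{Proc. ISAAC 2012}, LNCS 7676, pages 423--432, 2012.

\bibitem{BHL} F.~Barrera-Cruz, P.~Haxell, and A.~Lubiw. Morphing Schnyder drawings of planar triangulations. arXiv:1411.6186, 2014.

\bibitem{Bose} P.~Bose, V.~Dujmovi\'c, F.~Hurtado, S.~Langerman, P.~Morin, and D.~R. Wood. A polynomial bound for untangling geometric planar graphs. \emph{Discrete Comput. Geom.}, 42(4):570--585, 2009.

\bibitem{Cabello} S.~Cabello. Planar embeddability of the vertices of a graph using a fixed point set is NP-hard. \emph{J. Graph Algorithms Appl.}, 10(2):353--363, 2006.

\bibitem{DaLozzo} G.~Da Lozzo, V.~Dujmovi\'c, F.~Frati, T.~Mchedlidze, and V.~Roselli. Drawing planar graphs with many collinear vertices. \emph{J. Comput. Geom.}, 9(1):94--130, 2018.

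\bibitem{Dhandapani} R.~Dhandapani. Greedy drawings of triangulations. \emph{Discrete Comput. Geom.}, 43(2):375--392, 2010.

\bibitem{DLM} E.~Di Giacomo, G.~Liotta, and T.~Mchedlidze. How many vertex locations can be arbitrarily chosen when drawing planar graphs? arXiv:1212.0804, 2012.

\bibitem{Dujmovic} V.~Dujmovi\'c. The utility of untangling. \emph{J. Graph Algorithms Appl.}, 21(1):121--134, 2017.

\bibitem{DFGMR} V.~Dujmovi\'c, F.~Frati, D.~Gon\c{c}alves, P.~Morin, and G.~Rote. Every collinear set in a planar graph is free. \emph{Discrete Comput. Geom.}, 65:999--1027, 2021.

\bibitem{DM} V.~Dujmovi\'c and P.~Morin. Free sets in planar graphs: history and applications. arXiv:2403.17090, 2024.

\bibitem{FZ} S.~Felsner and F.~Zickfeld. Schnyder woods and orthogonal surfaces. \emph{Discrete Comput. Geom.}, 40:103--126, 2008.

\bibitem{Goaoc} X.~Goaoc, J.~Kratochv\'{\i}l, Y.~Okamoto, C.-S. Shin, A.~Spillner, and A.~Wolff. Untangling a planar graph. \emph{Discrete Comput. Geom.}, 42(4):542--569, 2009.

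\bibitem{GMPP} P.~Gritzmann, B.~Mohar, J.~Pach, and R.~Pollack. Embedding a planar triangulation with vertices at specified points. \emph{Amer. Math. Monthly}, 98(2):165--166, 1991.

\bibitem{HN} S.-H. Hong and H.~Nagamochi. Convex drawings of graphs with non-convex boundary constraints. \emph{Discrete Appl. Math.}, 156(12):2368--2380, 2008.

\bibitem{Schnyder} W.~Schnyder. Embedding planar graphs on the grid. In \emph{Proc. SODA 1990}, pages 138--148, 1990.

\bibitem{Seidenberg} A.~Seidenberg. A simple proof of a theorem of Erd\H{o}s and Szekeres. \emph{J. London Math. Soc.}, 34:352, 1959.

\end{thebibliography}

\end{document}
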